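\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{Thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Th}[theorem]{Theorem}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbb}
\newcommand{\ms}{\mathscr}
\newcommand{\mr}{\mathrm}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}

\usepackage{hyperref}
\begin{document}

\title[A characterization of the generalized MICZ-Kepler problems]{Unitary Highest Weight Modules Characterize the Generalized MICZ-Kepler Problems of Nonnegative Curvature}
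\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a quantum particle in a generalized Dirac monopole field of
arbitrary charge, on a rotationally symmetric space of dimension
$D\ge 4$, with a central potential. The space is either a sphere with
any smooth metric of revolution, or asymptotically Euclidean with
analytic data. We show that the bound states form one of Meng's unitary
highest weight $\widetilde{\Spin}(2,D+1)$-modules, compatibly with the
hamiltonian, if and only if the system is a generalized MICZ-Kepler
problem of positive constant curvature or an attractive flat one. For
the ``only if'' part, an abstract $\Spin(D+1)$ symmetry of bound states
with unbounded angular momentum is enough. The module structure is given
by an explicit unitary map which is continuous in the curvature.
\end{abstract}

\maketitle

\section{Introduction}
The energy levels of the Kepler problem are more degenerate than
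rotational symmetry can explain. McIntosh and Cisneros \cite{MC70} and
Zwanziger \cite{Z68} found that this degeneracy survives when the nucleus
is given a magnetic charge, and Barut and Bornzin \cite{Barut71} traced it
to a $\Spin(2,4)$ dynamical symmetry. After Iwai's work \cite{Iwai90} in
dimension five, Meng \cite{meng05} constructed such \emph{generalized
MICZ-Kepler problems} in each dimension $D\ge3$. Their magnetic charge
$\mu$ lies in $\frac12\bb Z$ if $D$ is odd and in $\{0,\frac12\}$ if $D$
is even. We call these charges \emph{admissible}.

Let $G=\widetilde{\Spin}(2,D+1)$ be the cover of $\mr{SO}_0(2,D+1)$ with
maximal compact subgroup $K=\Spin(2)\times\Spin(D+1)$. The main theorem of
Ref.~\cite{mengII} says that, for even $D$, the bound states of a
generalized MICZ-Kepler problem form the unitary highest weight $G$-module
$\ms V(\mu)$ with highest weight
\[
\left(-|\mu|-\tfrac{D-1}2,\ |\mu|,\ldots,|\mu|,\mu\right).
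\]
For odd $D$ this is due to Meng and Zhang \cite{MZ07}. Later work supplied
further systems of this kind, attached to Jordan algebras
\cite{meng09,meng11}, and treated the positive energies in dimension one
\cite{BMM}. A curvature parameter was introduced in Ref.~\cite{meng08},
where a $\Spin(D+1)$-action on the eigenspaces is inferred from the
branching rule, without generators.

The aim of this paper is to turn the theorem of Ref.~\cite{mengII} into an
equivalence in which the metric, the potential and the magnetic charge are
all unknown. By a \emph{central problem} we mean a hamiltonian
$H=-\frac12\Delta_\sigma+V(r)$ for a metric $dr^2+f(r)^2d\Omega^2$, where
the monopole field is taken in any irreducible representation $\sigma$ of
$\Spin(D-1)$. The problem is \emph{closed} if the metric is a smooth metric
on $\mr S^D$. It is \emph{open} if the metric is a smooth asymptotically
Euclidean metric on $\bb R^D$ and $f/r$, $V$ are analytic for
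$0<r\le\infty$. Coulomb and inverse square singularities of $V$ are allowed
at the poles; see Definition \ref{central}. Our result is the following.

\begin{Thm}\label{main}
Assume $D\ge3$. Let $H$ be the hamiltonian of a $D$-dimensional central
problem, closed or open, and let $\ms H$ be its Hilbert space of bound
states.

1) The following two conditions are equivalent.
\begin{itemize}
\item[(a)] The manifest action of $\Spin(D)$ on $\ms H$ extends to a
unitary action of $G$ such that $K$ commutes with $H$ and
$\ms H\cong\ms V(\mu)$ for some admissible $\mu$.
\item[(b)] Up to an additive constant in $H$, the problem is a generalized
MICZ-Kepler problem with admissible magnetic charge, constant curvature
$\kappa$ and Coulomb charge $Z$ (Definition \ref{micz}), where either
$\kappa>0$ and $Z\in\bb R$, or $\kappa=0$ and $Z>0$.
\end{itemize}

2) If $D\ge4$, they are also equivalent to the following condition.
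\begin{itemize}
\item[(c)] $\ms H$ contains infinitely many inequivalent irreducible
$\Spin(D)$-modules, and the manifest action extends to some unitary action
of $\Spin(D+1)$ which commutes with $H$.
\end{itemize}

3) For the problems in (b), Eqs.~\eqref{Phi} and \eqref{Theta} below define
a unitary $\Spin(D)$-map $\Theta$ from $\ms V(\mu)$ onto $\ms H$. It is
strongly continuous in $(\kappa,Z)$, and on $K$-finite vectors
\begin{equation}\label{mainformula}
\Theta^{-1}H\Theta=\frac{\kappa N^2}2-\frac{Z^2}{2N^2},\qquad
\Theta^{-1}\mathcal L_\alpha\Theta
=\frac ZN A_\alpha-\frac{i\sqrt\kappa}2\,[C,A_\alpha].
\end{equation}
Here $\mathcal L_\alpha$ is the Lenz vector \eqref{lenz}, $-N$ generates
$\Spin(2)$, the $A_\alpha$ are the generators of $\Spin(D+1)$ orthogonal to
those of $\Spin(D)$, and $C$ is the Casimir operator of $\Spin(D)$ plus a
constant.
\end{Thm}

The theorems of Refs.~\cite{mengII,MZ07} give the implication
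(b)$\Rightarrow$(a) for $(\kappa,Z)=(0,1)$, and we use their construction
of $\ms V(\mu)$. In that case $\Theta^{-1}$ is their twisting map. Their
decompositions under $K$ and under $\Spin(2,1)\times\Spin(D)$ pass through
$\Theta$ to every problem in (b). For $\kappa>0$, the bare existence of an
action could also be obtained by matching $K$-types with
Ref.~\cite{meng08}. What is new is part 3) and, above all, the converse.

Condition (c) assumes nothing about the values of the energy levels, and it
does not ask the symmetry to be generated by differential operators. For a
closed problem its first half is automatic. In particular, the restriction
$\mu\le\frac12$ in even dimensions, for which Ref.~\cite{mengII} offers
evidence, cannot be avoided by changing the metric or the scalar potential
within our class. Smoothness of the metric at the poles cannot be dropped,
and part 2) fails for $D=3$; see Remark \ref{sharp}. Closed problems need
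no analyticity. We do not know whether it can be removed for open ones.

The closest earlier rigidity result known to us is Engman's theorem
\cite{Engman} that a metric of revolution on $\mr S^2$ with eigenvalue
multiplicities $1,3,5,\ldots$ is round; see also Zelditch \cite{Zelditch}.
It involves neither a potential nor a gauge field. The classical
counterpart of our question is Perlick's extension \cite{Perlick} of
Bertrand's theorem. In Ref.~\cite{GGHN} a radial potential in the Euclidean
ball is recovered from given spectra by means of complex angular momenta.
We use that tool too, although here the spectra are not given. The Kepler
problem on the round sphere was solved by Schr\"odinger \cite{Sch40}, whose
factorization we use. Its Lenz vector was studied by Higgs \cite{Higgs} and
Leemon \cite{Leemon}. For other group theoretic treatments on $\mr S^3$,
see Refs.~\cite{BW85,PK12}.

\vskip 10pt
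Section \ref{review} contains the definitions and the facts quoted from
Refs.~\cite{meng05,mengII,MZ07}. In section \ref{dyn} we construct
$\Theta$. Section \ref{prelim} prepares some lemmas on radial operators. In
section \ref{final} we prove two rigidity propositions, one for closed and
one for open problems, and deduce Theorem \ref{main}. The appendix
describes $\Theta$ as an integral transform.

\section{Review of generalized MICZ-Kepler problems}\label{review}

\subsection{Central problems}
Let $\sigma$ be an irreducible unitary representation of $\Spin(D-1)$. The
bundle $\Spin(D)\times_{\Spin(D-1)}\sigma$ over $\mr S^{D-1}$ carries a
canonical invariant connection. Its pullback to $(0,L)\times\mr S^{D-1}$ is
the generalized Dirac monopole with charge $\sigma$. We write
$\Delta_\sigma$ for the connection Laplacian of this pullback with respect
to the metric $dr^2+f(r)^2d\Omega^2$.

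\begin{Def}\label{central}
A \emph{central problem} is an operator $H=-\frac12\Delta_\sigma+V(r)$
which is bounded below on smooth compactly supported sections. Here $f>0$
and $V$ is real on $(0,L)$, the functions $f$ and $f^2V$ are smooth in $r$
up to each finite end point, and $f=r+O(r^3)$ at $r=0$. We require one of
the following:
\begin{itemize}
\item (\emph{closed case}) $L<\infty$ and $f=(L-r)+O((L-r)^3)$ at $r=L$;
\item (\emph{open case}) $L=\infty$, the functions $f/r$ and $V$ are real
analytic on $(0,\infty)$ and are convergent power series in $1/r$ near
infinity, and $f/r\to1$.
\end{itemize}
We always take the Friedrichs extension. The space $\ms H$ of bound states
is the closed span of the eigenfunctions with eigenvalue below $V_\infty$,
where $V_\infty=+\infty$ in the closed case and $V_\infty=V(\infty)$ in the
open case.
\end{Def}

For admissible $\mu$, let ${\bf s}^{2\mu}$ be the representation of
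$\Spin(D-1)$ with highest weight $(|\mu|,\ldots,|\mu|,\mu)$, and let
$c=\mu^2+\frac{D-3}2|\mu|$. For $\kappa\ge0$ put
$\sn r=\sin(\sqrt\kappa\, r)/\sqrt\kappa$ and $\ct r=(\sn r)'/\sn r$, so
that $\sn r=r$ if $\kappa=0$.

\begin{Def}\label{micz}
The \emph{generalized MICZ-Kepler problem} with magnetic charge $\mu$,
curvature $\kappa\ge0$ and Coulomb charge $Z$ is the central problem with
$\sigma={\bf s}^{2\mu}$, $L=\pi/\sqrt\kappa$, $f=\sn$ and
\[
V=\frac c{2\sn^2r}-Z\ct r+\frac{\kappa(D-1)^2}8 .
\]
\end{Def}

\subsection{Separation of variables}
Let $\ms R$ be the space of $L^2$-sections of the bundle over
$\mr S^{D-1}$, and let $\Delta_S$ be the connection Laplacian there. By
Frobenius reciprocity, $\ms R$ is the sum, without multiplicity, of the
irreducible $\Spin(D)$-modules $\tau$ which contain $\sigma$. On $\tau$ we
have $-\Delta_S=c_2[\tau]-c_2[\sigma]$, where
$c_2[\tau]=\sum_i\tau_i(\tau_i+D-2i)$ is the Casimir eigenvalue.

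We multiply wave functions by $f^{(D-1)/2}$ throughout. The Hilbert space
then becomes $L^2((0,L),dr)\,\hat\otimes\,\ms R$, and
\begin{equation}\label{sep}
2H=-\partial_r^2-\frac{\Delta_S}{f^2}+2V+\frac{(f^{(D-1)/2})''}{f^{(D-1)/2}}.
\end{equation}
On each $\tau$ this is a semibounded Sturm--Liouville operator whose finite
end points are regular singular. Its spectrum below $2V_\infty$ is discrete
and simple, and its eigenfunctions are principal solutions at those end
points. For these standard facts see Ref.~\cite{Zettl}.

Suppose $\sigma={\bf s}^{2\mu}$. By section 5 of Ref.~\cite{meng05},
$\ms R=\hat\bigoplus_{l\ge0}\ms R_l$, where $\ms R_l$ has highest weight
$(l+|\mu|,|\mu|,\ldots,|\mu|)$; for even $D$ and $\mu=\frac12$ it is the sum
of the two modules $(l+\frac12,\frac12,\ldots,\pm\frac12)$. Moreover
$C:=-\Delta_S+c+\frac14(D-1)(D-3)$ acts on $\ms R_l$ as
$\lambda_l(\lambda_l-1)$, where
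\[
\lambda_l=l+|\mu|+\tfrac{D-1}2\ \ge1 .
\]
Hence $2H$ acts on the $l$-th summand as
\begin{equation}\label{radial}
h_\lambda=-\partial_r^2+Q_\lambda,\qquad
Q_\lambda=\frac{\lambda(\lambda-1)}{f^2}+q,
\end{equation}
with $\lambda=\lambda_l$. The function $q$ does not depend on $l$ and has
the regularity required of $V$ in Definition \ref{central}. In the open
case $q(\infty)=2V_\infty$. The pair $(f,q)$ determines $V$, and Definition
\ref{micz} corresponds to
\[
f=\sn,\qquad q=-2Z\ct .
\]

\subsection{The module $\ms V(\mu)$}
Let $\omega_1,\ldots,\omega_D$ be the coordinate functions on
$\mr S^{D-1}$, acting on $\ms R$ by multiplication. We restate the
``twisted'' model of Refs.~\cite{mengII,MZ07}, calling its radial variable
$x$ and multiplying its sections by $x^{D/2}$.

\begin{Th}[Refs.~\cite{mengII,MZ07}]\label{quoted}
Let $\mu$ be admissible and $X=-x\partial_x^2+C/x$.

1) The $G$-module $\ms V(\mu)$ is realized on
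$L^2(\bb R_+,dx/x)\,\hat\otimes\,\ms R$, with $\Spin(D)$ acting on $\ms R$.
The remaining generators of $K$ are, up to sign,
\[
N=\tfrac12(X+x),\qquad
A_\alpha=\tfrac14[X,[X,x\omega_\alpha]]-\tfrac12x\omega_\alpha .
\]

2) The eigenvalues of $N$ are the numbers $\nu=\lambda_I$, $I\ge0$. The
eigenspace is
\[
\ms V_\nu=\bigoplus_{l=0}^I v_{\lambda_l}\otimes\ms R_l,\qquad
v_\lambda=x^\lambda e^{-x}\,
L^{2\lambda-1}_{\nu-\lambda}(2x)/L^{2\lambda-1}_{\nu-\lambda}(0),
\]
where $L^{2\lambda-1}_{\nu-\lambda}$ is a Laguerre polynomial. The
$\ms V_\nu$ are the $K$-types of $\ms V(\mu)$.
\end{Th}

Put $\omega_\alpha'=\frac12[C,\omega_\alpha]$ and
$\omega_\alpha''=\frac12[C,\omega_\alpha']$. Then
$\frac12[X,x\omega_\alpha]=\omega_\alpha'-\omega_\alpha x\partial_x$, and
one more commutator gives
\begin{equation}\label{A}
A_\alpha=-\omega_\alpha'\partial_x+\frac1x\,\omega_\alpha''-\omega_\alpha N .
\end{equation}

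\section{The dynamical symmetry}\label{dyn}
In this section we fix a problem as in condition (b), with additive
constant zero. We put
\[
\epsilon(\nu)=\kappa\nu^2-Z^2/\nu^2,
\]
a strictly increasing function of $\nu>0$. The \emph{Lenz vector} is the
second order differential operator
\begin{equation}\label{lenz}
\mathcal L_\alpha=-\omega_\alpha'\partial_r+(\ct r)\,\omega_\alpha''-Z\omega_\alpha .
\end{equation}

Fix an eigenvalue $\nu$ of $N$ and let $s=Z/\nu$. Define a linear map
$\Phi$ on the span of the functions $x^me^{-x}$,
$m=\lambda_0,\lambda_0+1,\ldots,\nu$, by
\begin{equation}\label{Phi}
\Phi(x^me^{-x})=\Phi_m:=e^{-sr}(\sn r)^m
\prod_{j=m}^{\nu-1}\frac{e^{i\sqrt\kappa\, r}}{s+i\sqrt\kappa\, j},
\end{equation}
where $j$ runs in unit steps. No denominator vanishes. Then set
\begin{equation}\label{Theta}
\Theta|_{\ms V_\nu}=
\frac{\|x^\nu e^{-x}\|_{L^2(dx/x)}}{\|\Phi_\nu\|_{L^2(dr)}}\ \Phi\otimes1 .
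\end{equation}
To compare different curvatures we extend functions on $(0,L)$ by zero to
$\bb R_+$. If $\kappa=0$, then $\Phi$ is a positive multiple of the
dilation $x=Zr/\nu$. For $Z=1$ we therefore recover the inverse of the
twisting map of Ref.~\cite{mengII}.

\begin{Prop}\label{twist}
Part 3) of Theorem \ref{main} holds.
\end{Prop}
\begin{proof}
\emph{Eigenfunctions.} Use $\ct^2=\sn^{-2}-\kappa$ and
$\ct r-i\sqrt\kappa=e^{-i\sqrt\kappa r}/\sn r$. Differentiating
Eq.~\eqref{Phi} twice, we get
\[
\sn^2r\,\big(h_\lambda-\epsilon(\nu)\big)\Phi_m
=\big(\lambda(\lambda-1)-m(m-1)\big)\Phi_m+2(m-\nu)\Phi_{m+1},
\]
where the last term is absent for $m=\nu$. The coefficients on the right do
not depend on $(\kappa,Z)$. For $(\kappa,Z)=(0,\nu)$ the map $\Phi$ is the
identity, and $h_\lambda v=\epsilon(\nu)v$ is the equation $Nv=\nu v$.
Therefore $h_\lambda\Phi v_\lambda=\epsilon(\nu)\Phi v_\lambda$ for all
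$(\kappa,Z)$. Thus
\begin{equation}\label{lead}
\Phi v_\lambda=u_\lambda\prod_{j=\lambda}^{\nu-1}(s+i\sqrt\kappa\,j)^{-1},
\end{equation}
where $u_\lambda$ is the solution of $h_\lambda u=\epsilon(\nu)u$ with
$u_\lambda\sim r^\lambda$ at $r=0$. This function is $O(\sn^\lambda r)$ at
the finite end points and decays exponentially if $\kappa=0$. So it is an
eigenfunction.

In this way we obtain the eigenvalues $\epsilon(\lambda+j)$, $j\ge0$, of
$h_\lambda$. It is classical that there are no others. For $\kappa=0$ see
Ref.~\cite{meng05}; for $\kappa>0$ it also follows from Lemma \ref{weyl}
below, after rescaling. Hence $\Theta$ maps $\ms V_\nu$ onto the eigenspace
of $H$ with eigenvalue $\epsilon(\nu)/2$.

\emph{Unitarity.} Let $B_\delta=\delta\partial_r-\delta^2\ct r+Z$. Its
formal adjoint is $B_{-\delta}$, and
\[
B_{-\lambda}B_\lambda=\lambda^2(h_\lambda-\epsilon(\lambda)),\qquad
B_\lambda B_{-\lambda}=\lambda^2(h_{\lambda+1}-\epsilon(\lambda)).
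\]
So $B_{-\lambda}h_{\lambda+1}=h_\lambda B_{-\lambda}$. Comparing leading
terms at $r=0$ gives the first of the next two identities, and applying
$B_\lambda$ to it gives the second:
\begin{equation}\label{ladder}
B_{-\lambda}u_{\lambda+1}=-\lambda(2\lambda+1)u_\lambda,\qquad
B_\lambda u_\lambda=
-\frac{(\nu^2-\lambda^2)(s^2+\kappa\lambda^2)}{\lambda(2\lambda+1)}\,u_{\lambda+1}.
\end{equation}
For $\lambda<\nu$, integration by parts now yields
\[
\frac{\|u_\lambda\|^2}{\|u_{\lambda+1}\|^2}
=\frac{(\nu^2-\lambda^2)(s^2+\kappa\lambda^2)}{\lambda^2(2\lambda+1)^2}.
\]
By Eq.~\eqref{lead}, $\|\Phi v_\lambda\|/\|\Phi v_{\lambda+1}\|$ is
therefore independent of $(\kappa,Z)$. So it equals the ratio of the
$L^2(dx)$-norms of $v_\lambda$ and $v_{\lambda+1}$. The recurrence relation
for Laguerre polynomials gives
$\int v_\lambda^2\,dx=\nu\int v_\lambda^2\,dx/x$. Hence
$\|\Phi v_\lambda\|/\|v_\lambda\|_{L^2(dx/x)}$ does not depend on
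$\lambda$, and $\Theta$ is isometric on $\ms V_\nu$. Different eigenspaces
of $H$ are orthogonal, so $\Theta$ is unitary. Its continuity in
$(\kappa,Z)$ follows from Eq.~\eqref{Phi} by dominated convergence.

\emph{The Lenz vector.} The multiplication map
$\bb R^D\otimes\ms R_l\to\ms R$ is equivariant, so its image lies in
$\ms R_{l+1}\oplus\ms R_l\oplus\ms R_{l-1}$, where $\ms R_{-1}=0$. Let
$\lambda=\lambda_l$. The operation $\frac12[C,\cdot\,]$ multiplies the
three corresponding components of $\omega_\alpha|_{\ms R_l}$ by
$\delta=\lambda$, $0$ and $1-\lambda$ respectively. In $\mathcal L_\alpha$
each component is thus accompanied by the radial operator $-B_\delta$. By
Eq.~\eqref{A}, in $A_\alpha|_{\ms V_\nu}$ it is accompanied by
$-B^\flat_\delta$, where $\flat$ refers to $(\kappa,Z)=(0,\nu)$. For each
component which occurs,
\[
B_\delta\Phi v_\lambda=(s-i\sqrt\kappa\,\delta)\,\Phi B_\delta^\flat v_\lambda .
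\]
Indeed, for $\delta=0$ this says $Z=s\nu$, and otherwise it follows from
Eqs.~\eqref{lead} and \eqref{ladder}. This is the second identity in
Eq.~\eqref{mainformula}.
\end{proof}

\section{Spectral aspects --- the preliminary part}\label{prelim}
The techniques of this section are classical. We give proofs because our
potentials are singular at both end points.

\subsection{Regular solutions}\label{regular}
Suppose $Q-E=\lambda(\lambda-1)r^{-2}+g/r$, where $g=g_0+g_1r+\cdots$ is
smooth up to $r=0$. The function $\phi=r^\lambda y$ solves
$-\phi''+Q\phi=E\phi$ if and only if $ry''+2\lambda y'=gy$. We normalize by
$y(0)=1$. The Taylor coefficients of $y$ then satisfy
\begin{equation}\label{frob}
j(2\lambda+j-1)\,y_j=\sum_{i=0}^{j-1}g_i\,y_{j-1-i},\qquad y_0=1 .
\end{equation}
A right inverse of $r\partial_r^2+2\lambda\partial_r$ is
\[
\mathcal IF(r)=\int_0^r\!\!\int_0^1t^{2\lambda-1}F(tr')\,dt\,dr' .
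\]
If $|F|\le r^n$ with $n\ge0$ and $n+2\re\lambda>0$, then
\begin{equation}\label{volt}
|\mathcal IF|\le\frac{r^{n+1}}{(n+1)(n+2\re\lambda)} .
\end{equation}
So for $\re\lambda>0$ the equation $y=1+\mathcal I(gy)$ is solved by
iteration, and it shows inductively that $y$ is smooth up to $r=0$. If
$\lambda>0$ and $|g|\le2\lambda M+M^2r$, the iteration is majorized by the
one for $e^{Mr}$. Hence $\phi(r)$ and $\phi'(r)$ are entire functions of
$E$ of order at most $\frac12$.

Now let $g$ depend polynomially on $\lambda$. Let
$Y=\sum_{j\le3}y_jr^j$, so that $F=gY-rY''-2\lambda Y'=O(r^3)$. By
Eq.~\eqref{volt}, the equation $y-Y=\mathcal I(g(y-Y)+F)$ is solved by
iteration for $\re\lambda>-\frac32$, with $y-Y=O(r^4)$. Thus $\phi$
\emph{continues meromorphically to $\re\lambda>-\frac32$, with at most
simple poles at $\lambda=0,-\frac12,-1$.}

\subsection{Eigenvalues and traces}
Let $a,b\ge1$. A real function $Q$ on $(0,\pi)$ is \emph{of type $(a,b)$}
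if $Q\sin^2r$ is smooth on $[0,\pi]$ with end values $a(a-1)$ and $b(b-1)$.
Let $h$ be the Friedrichs extension of $-\partial_r^2+Q$, with eigenvalues
$E_0<E_1<\cdots$. Let $\phi$ and $\chi$ be the solutions of $-u''+Qu=Eu$
with $\phi\sim r^a$ at $0$ and $\chi\sim(\pi-r)^b$ at $\pi$. Write
\[
\{u,v\}=uv'-u'v,\qquad W(E)=\{\chi,\phi\}.
\]
The zeros of $W$ are the $E_j$, and they are simple. The diagonal of the
Green function is $\phi\chi/W$. At $E=E_j$ we have $\phi=\beta_j\chi$, and
by Sturm's theorem the \emph{norming constant} $\beta_j$ has sign $(-1)^j$.

\begin{Lem}\label{weyl}
$\sqrt{E_j}=j+\frac{a+b}2+o(1)$. Consequently, a subsequence
$E_{n_0}<E_{n_1}<\cdots$ with $\sqrt{E_{n_j}}=j+\vartheta+o(1)$ omits
exactly $\vartheta-\frac{a+b}2$ eigenvalues.
\end{Lem}
\begin{proof}
The potential
\begin{equation}\label{PT}
T_{a,b}=\frac{a(a-1)}{4\sin^2(r/2)}+\frac{b(b-1)}{4\cos^2(r/2)}
\qquad(a,b>\tfrac12)
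\end{equation}
is diagonalized by Jacobi polynomials, with eigenvalues
$(j+\frac{a+b}2)^2$. For small $\varepsilon>0$ there is a constant $M$ with
$T_{a-\varepsilon,b-\varepsilon}-M\le Q\le
T_{a+\varepsilon,b+\varepsilon}+M$. The min-max principle gives the first
claim, and hence $n_j-j\to\vartheta-\frac{a+b}2$.
\end{proof}

\begin{Lem}\label{trace}
Let $Q$ be of type $(a,a)$ with $a>1$, and let $p$ be smooth on $[0,\pi]$.
As $\eta\to+\infty$,
\[
\tr\big(p\,(h+\eta^2)^{-1}\big)=\frac1{2\eta}\int_0^\pi p\,dr
-\frac{2a-1}{4\eta^2}\big(p(0)+p(\pi)\big)+O(\eta^{-5/2}).
\]
The error is uniform in $Q$ as long as $(Q-T_{a,a})\sin r$ stays bounded.
\end{Lem}
\begin{proof}
Let $R$, $R_a$, $R_0$ be the resolvents at $-\eta^2$ for the potentials
$Q$, $T_{a,a}=a(a-1)\csc^2r$ and $0$. Let $\|\cdot\|_2$ be the
Hilbert--Schmidt norm. Differentiating the eigenvalue $(j+a)^2$ in $a$, we
see that the normalized eigenfunctions $e_j$ for $T_{a,a}$ satisfy
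$\|e_j\csc r\|^2=2(j+a)/(2a-1)$. Therefore
\[
\|R_a\|_2=O(\eta^{-3/2}),\qquad\|(\csc r)R_a\|_2=O(\eta^{-1}).
\]
Put $v=Q-T_{a,a}=O(\csc r)$. Then $R-R_a=-R_a(1+vR_a)^{-1}vR_a$ has trace
norm $O(\eta^{-5/2})$, so we may replace $R$ by $R_a$.

If $p$ is odd under $r\mapsto\pi-r$, the trace and both main terms vanish.
If $p=1$, the midpoint rule gives
\[
\tr R_a=\sum_{j\ge0}\frac1{(j+a)^2+\eta^2}
=\frac\pi{2\eta}-\frac{a-\frac12}{\eta^2}+O(\eta^{-3}).
\]
By linearity, only the case $p=O(\sin r)$ is left. The explicit kernel of
$R_0$ satisfies
\[
0\le R_0(r,r')\le
\min\Big(\frac1{2\eta},\frac\pi2\sin r'\Big)e^{-\eta|r-r'|},\qquad
R_0(r,r)=\frac{1+O(e^{-2\eta\sin r})}{2\eta}.
\]
The second estimate gives $\tr(pR_0)=\frac1{2\eta}\int p+O(\eta^{-3})$.
Since $\sin r\le\sin r'+|r-r'|$, the first shows that the kernel of
$pR_0\csc r$ is $O\big((\eta^{-1}+|r-r'|)e^{-\eta|r-r'|}\big)$. So
$\|pR_0\csc r\|_2=O(\eta^{-3/2})$, and
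\[
p(R_0-R_a)=a(a-1)\,\big(pR_0\csc r\big)\big((\csc r)R_a\big)
\]
has trace norm $O(\eta^{-5/2})$.
\end{proof}

Part 2) of the next lemma is a trace formula of Gelfand--Levitan type. Part
3) is a uniqueness theorem of Borg--Marchenko type, proved as in
Ref.~\cite{Bennewitz}.

\begin{Lem}\label{iso}
Let $Q$ and $\tilde Q=Q+p$ be of type $(a,a)$, with $p$ smooth on
$[0,\pi]$. Assume that $h$ and $\tilde h$ have the same spectrum.

1) $\tilde W=W$.

2) If $a>1$, then $\int_0^\pi p\,dr=0$ and $p(0)+p(\pi)=0$.

3) If $\tilde\beta_j=\beta_j$ for all $j$, then $p=0$.
\end{Lem}
\begin{proof}
Consider the potentials $Q+tp$, $0\le t\le1$. We have
$\{\chi,\partial_t\phi\}'=p\phi\chi$. This Wronskian vanishes at $r=0$,
because $\partial_t\phi=O(r^{a+2})$ and $\chi=O(r^{1-a})$, with the
corresponding bounds on derivatives. The same holds at $\pi$ with $\phi$
and $\chi$ exchanged. So $\partial_tW=\int_0^\pi p\phi\chi\,dr$, and for
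$E\ll0$
\[
\partial_t\log W(E)=\tr\big(p\,(h+tp-E)^{-1}\big)
=\sum_j\frac{\partial_tE_j}{E_j-E}.
\]
Integrating, and without using isospectrality, we obtain
\begin{equation}\label{prod}
\frac{\tilde W(E)}{W(E)}=\prod_j\frac{\tilde E_j-E}{E_j-E}
=\exp\int_0^1\tr\big(p\,(h+tp-E)^{-1}\big)\,dt .
\end{equation}
The first equality extends to complex $E$ by analyticity. It gives part 1).
The second equality and Lemma \ref{trace} give part 2).

For part 3), fix $r$. The same argument on $(0,r)$, with a Dirichlet
condition at $r$, expresses $\tilde\phi(r)/\phi(r)$ as a product like the
one in Eq.~\eqref{prod}. The eigenvalues in it grow at least quadratically,
and corresponding ones differ by at most $\sup|p|$. Hence
$\tilde\phi/\phi\to1$ as $E\to\pm i\infty$, and likewise
$\tilde\chi/\chi\to1$. The Green function $\phi\chi/W$ stays bounded in
this limit, by its eigenfunction expansion. So
\[
F(E)=\frac{\tilde\phi\chi-\phi\tilde\chi}W
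=\frac{\phi\chi}W\Big(\frac{\tilde\phi}\phi-\frac{\tilde\chi}\chi\Big)
\]
tends to $0$ along the imaginary axis. Since $\tilde\beta_j=\beta_j$, the
function $F$ is entire, and its order is at most $\frac12$. The theorems of
Phragm\'en--Lindel\"of and Liouville give $F=0$.

Thus $\tilde\phi/\tilde\chi=\phi/\chi$ for all $r$ and all $E\ll0$.
Differentiating in $r$ gives $W/\tilde\chi^2=W/\chi^2$. So
$\tilde\chi=\chi$ and $p=0$.
\end{proof}

\subsection{Passing to the line}
For the operators \eqref{radial}, put $t=\int dr/f\in\bb R$, $u=f^{1/2}w$
and $k=\lambda-\frac12$. The equation $h_\lambda u=Eu$ becomes
\begin{equation}\label{line}
-\partial_t^2w+U_Ew=-k^2w,\qquad
U_E=f^2(q-E)+\tfrac14(f'^2-1)-\tfrac12ff'',
\end{equation}
where primes still denote $r$-derivatives. The angular momentum is now the
spectral parameter.

We need the following facts from Ref.~\cite{DT}. Let $U$ be real and
$O(e^{-|t|})$. Let $w_\mp\sim e^{\pm kt}$, as $t\to\mp\infty$, be the Jost
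solutions, and put
\[
J(k)=(w_+\partial_tw_--w_-\partial_tw_+)/2k .
\]
Then $J$ is holomorphic for $\re k>0$, continuous for $\re k\ge0$, $k\ne0$,
and equal to $1+O(1/k)$ at infinity. Its zeros $k$ with $\re k>0$
correspond to the eigenvalues $-k^2$. If $|J|=1$ on the imaginary axis,
then $U$ is reflectionless. A reflectionless potential without eigenvalues
is zero, and one whose only eigenvalue is $-1$ equals $-2\sech^2(t-t_0)$
for some $t_0$.

\section{Spectral aspects --- the final part}\label{final}
In the next two subsections, $h_\lambda$ is given by Eq.~\eqref{radial},
where $f$ and $q$ have the regularity required of $f$ and $V$ in Definition
\ref{central}. We fix a coset $\lambda_0+\bb Z$, and ``large $\lambda$''
means all sufficiently large elements of this coset. The dimension plays no
role.

\subsection{Closed problems}
\begin{Prop}\label{closed}
In the closed case, assume that $\spec h_{\lambda+1}\subset\spec h_\lambda$
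for large $\lambda$. Then $f=\sn$ with $\kappa=(\pi/L)^2$, and $q+2Z\ct$ is
constant for some $Z\in\bb R$.
\end{Prop}
\begin{proof}
We rescale so that $L=\pi$. We first find the eigenvalues, then the
Wronskian for all complex $\lambda$, and finally $f$ and $q$. Subscripts
$0$ and $1$ on local data refer to the end points $0$ and $\pi$, with local
variables $r$ and $\pi-r$.

\underline{Step 1}. \emph{Only the ground state is lost.}
Let $d_0,d_1$ be the end values of $f^2q$. For large $\lambda$, the
potential $Q_\lambda$ has a type $(a,b)$ with
\[
\vartheta(\lambda):=\frac{a+b}2
=\frac{1+\sqrt{k^2+d_0}+\sqrt{k^2+d_1}}2
=\lambda+\frac{d_0+d_1}{4k}-\frac{d_0^2+d_1^2}{16k^3}+O(k^{-5}).
\]
By Lemma \ref{weyl}, $\vartheta(\lambda+1)-\vartheta(\lambda)$ is the
number of points of $\spec h_\lambda\setminus\spec h_{\lambda+1}$. This
integer tends to $1$, so it equals $1$ for large $\lambda$. Then
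$\vartheta(\lambda)-\lambda$ is eventually constant, hence zero, and
$d_0=d_1=0$. Since $h_{\lambda+1}\ge h_\lambda+2\lambda/\max f^2$, the
missing point is the lowest eigenvalue of $h_\lambda$. We call it
$e_\lambda$.

\underline{Step 2}. \emph{The spectrum.}
Near $r=0$ we now have
\[
f^{-2}=r^{-2}+\tfrac13\kappa_0+O(r),\qquad q=-2Z_0r^{-1}+q_0+O(r),
\]
with smooth remainders. Define $\kappa_1,Z_1,q_1$ in the same way at $\pi$.
The ground state $\psi$ of $h_\lambda$ is $\sin^\lambda r$ times a positive
smooth function on $[0,\pi]$. Following Darboux and Crum \cite{Crum}, put
$\hat Q=Q_\lambda-2(\log\psi)''$. It is of type $(\lambda+1,\lambda+1)$.

If $u$ is another eigenfunction of $h_\lambda$, then $\psi(u/\psi)'$ solves
the equation for $\hat Q$ with the same eigenvalue. It is nonzero and
vanishes at both ends, so it is an eigenfunction. By Lemma \ref{weyl} there
are no others. Thus $\hat Q$ and $Q_{\lambda+1}$ have the same spectrum.
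Their difference
\[
p=Q_{\lambda+1}-\hat Q=2\lambda f^{-2}+2(\log\psi)''
\]
is smooth on $[0,\pi]$. By Eq.~\eqref{frob},
$\psi=r^\lambda(1+y_1r+y_2r^2+\cdots)$ with
\[
y_1=-\frac{Z_0}\lambda,\qquad
2(2\lambda+1)y_2=\frac{2Z_0^2}\lambda+\frac{\lambda(\lambda-1)\kappa_0}3+q_0-e_\lambda .
\]
Let $\ell=\lim_{\varepsilon\to0}
\big(\int_\varepsilon^{\pi-\varepsilon}f^{-2}dr-2/\varepsilon\big)$. Since
$p(0)=\frac23\lambda\kappa_0+4y_2-2y_1^2$, we find
\[
\frac12\int_0^\pi p\,dr=\lambda\ell+\frac{Z_0+Z_1}\lambda,\qquad
\big(\lambda+\tfrac12\big)p(0)=\kappa_0\lambda^2+q_0-\frac{Z_0^2}{\lambda^2}-e_\lambda,
\]
and a similar formula for $p(\pi)$. Part 2) of Lemma \ref{iso} applies for
all large $\lambda$. It gives $Z_0=-Z_1=:Z$ and
\[
e_\lambda=\frac{\kappa_0+\kappa_1}2\,\lambda^2+\frac{q_0+q_1}2-\frac{Z^2}{\lambda^2}.
\]
By step 1, the $j$-th eigenvalue of $h_\lambda$ is $e_{\lambda+j}$. So Lemma
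\ref{weyl} forces $\kappa_0+\kappa_1=2$. After subtracting a constant from
$q$, we have $e_\lambda=\epsilon(\lambda)=\lambda^2-Z^2/\lambda^2$.

Let a superscript $\circ$ refer to the model $f^\circ=\sin r$,
$q^\circ=-2Z\cot r$. We have shown that $h_\lambda$ and $h_\lambda^\circ$
have the same spectrum for large $\lambda$. Also, $Q_\lambda-Q_\lambda^\circ$
is smooth on $[0,\pi]$ for every $\lambda$.

\underline{Step 3}. \emph{Complex angular momenta.}
Let $\phi_\lambda\sim r^\lambda$ and $\chi_\lambda\sim(\pi-r)^\lambda$ be
the solutions from subsection \ref{regular}, and let
$W_\lambda=\{\chi_\lambda,\phi_\lambda\}$. By part 1) of Lemma \ref{iso},
$W_\lambda=W_\lambda^\circ$ for large $\lambda$.

Fix a real $E$. Choose the origin of $t$ so that $r\sim\gamma e^t$ as
$t\to-\infty$ and $\pi-r\sim\gamma e^{-t}$ as $t\to+\infty$, with the same
$\gamma>0$. In Eq.~\eqref{line} we have $U_E=O(e^{-|t|})$, and
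\[
W_\lambda(E)=2k\,\gamma^{2k}J(k)\qquad(\re k>0).
\]
Letting $\lambda\to\infty$ in the coset, we get $\gamma=\gamma^\circ$. So
$J-J^\circ$ is bounded and holomorphic for $\re k>1$ and vanishes on an
infinite arithmetic progression. Such zeros violate the Blaschke condition,
so $J=J^\circ$. By meromorphic continuation,
\begin{equation}\label{WW}
W_\lambda(E)=W^\circ_\lambda(E)\qquad\text{for }\re\lambda>-\tfrac32 .
\end{equation}

\underline{Step 4}. \emph{The case $Z=0$.}
Here $U_E^\circ=(\frac14-E)\sech^2t$. Thus $J=1$ for $E=\frac14$, and
$J=(k-1)/(k+1)$ for $E=\frac94$. By the facts quoted from Ref.~\cite{DT},
$U_{1/4}=0$ and $U_{9/4}=-2\sech^2(t-t_0)$. Their difference is $2f^2$. So
$f=\sech(t-t_0)$, that is, $f=\sin r$. Then $U_{1/4}=f^2q$, and $q=0$.

\underline{Step 5}. \emph{The case $Z\neq0$.}
We read off the norming constants of $h_1$ and $h_2$ from the poles of
$W_\lambda$ at $\lambda=0$ and $\lambda=-1$. Let $m\in\{1,2\}$ and
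$\delta=\lambda-(1-m)$. Note that $Q_\lambda=Q_{1-\lambda}$. The residue of
$\phi_\lambda$ at $\delta=0$ therefore solves the equation for $Q_m$. It
equals $P_0r^m+O(r^{m+1})$, where $P_0=P_0(E)$ is the residue of
$y_{2m-1}$. So it is $P_0\phi_m$. Likewise, $\chi_\lambda$ has residue
$P_1\chi_m$. From Eq.~\eqref{frob},
\begin{equation}\label{P}
P_0=-Z\quad(m=1),\qquad P_0=\tfrac16\big(2Zg_1-2Z^3+g_2\big)\quad(m=2),
\end{equation}
where $g_1+E$ and $g_2$ do not depend on $E$. The same formulas hold for
$P_1$, with $-Z$ and the data at $\pi$. For the model and $m=2$ we have
$g_1=\frac23-E$ and $g_2=\frac23Z$, so
$P_0^\circ=-P_1^\circ=\frac Z3(\epsilon(1)-E)$.

Now $\delta^2W_\lambda\to P_0P_1W_m$ as $\delta\to0$. So Eq.~\eqref{WW}
gives $P_0P_1=P_0^\circ P_1^\circ$. For $m=2$, both linear polynomials
$P_0$, $P_1$ must then vanish at $\epsilon(1)$, and their leading
coefficients are known from Eq.~\eqref{P}. For both values of $m$ we
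conclude that
\begin{equation}\label{PP}
P_0=-P_1=P_0^\circ .
\end{equation}

The solutions
\[
\hat\phi=\phi_\lambda-\delta^{-1}P_0\,\phi_{1-\lambda},\qquad
\hat\chi=\chi_\lambda-\delta^{-1}P_1\,\chi_{1-\lambda}
\]
are holomorphic at $\delta=0$. Evaluating Wronskians at the end points for
$\delta\ne0$, we get
$\{\hat\phi,\phi_{1-\lambda}\}=1-2\lambda=-\{\hat\chi,\chi_{1-\lambda}\}$.
This persists at $\delta=0$. Expanding $W_\lambda$ bilinearly gives
\[
\lim_{\delta\to0}\big(\delta W_\lambda-\delta^{-1}P_0P_1W_{1-\lambda}\big)
=P_0\{\hat\chi,\phi_m\}+P_1\{\chi_m,\hat\phi\}.
\]
By Eqs.~\eqref{WW} and \eqref{PP}, the left side is the same as for the
model.

Since $W_m=W_m^\circ$, the eigenvalues of $h_m$ are $E_j=\epsilon(m+j)$.
Take $E=E_j$, so that $\phi_m=\beta_j\chi_m$. The right side becomes
\[
-(2m-1)\,P_0^\circ(E_j)\,\big(\beta_j-\beta_j^{-1}\big).
\]
Here $P_0^\circ(E_j)\ne0$, because $Z\ne0$ and
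$\epsilon(2+j)>\epsilon(1)$. The numbers $\beta_j$ and $\beta_j^\circ$ have
the same sign, and $\beta-\beta^{-1}$ is injective on each half-line.
Therefore $\beta_j=\beta_j^\circ$ for all $j$. Part 3) of Lemma \ref{iso}
gives $Q_m=Q_m^\circ$. For $m=1$ this says $q=-2Z\cot r$, and for $m=2$ it
then says $f=\sin r$.
\end{proof}

\subsection{Open problems}
\begin{Prop}\label{open}
In the open case, normalize $q$ by $q(\infty)=0$. Assume that, for large
$\lambda$, the negative spectrum of $h_{\lambda+1}$ is nonempty and is
contained in that of $h_\lambda$. Then $f=r$ and $q=-2Z/r$ with $Z>0$.
\end{Prop}
\begin{proof}
Let $x=e^t$, normalized so that $x/r\to1$ at infinity. Then $1/x$ is an
analytic coordinate at $r=\infty$. So there are constants $Z$ and $\xi$
with
\[
U_0=-2Zx+\zeta(x),\qquad f^2=x^2+\xi x+\rho(x),
\]
where $\zeta$ and $\rho$ are bounded and analytic on $(0,\infty)$, and
$\zeta=\sum_{n\ge0}\zeta_nx^{-n}$, $\rho=\sum_{n\ge0}\rho_nx^{-n}$ near
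infinity. For $E=-\eta^2$, $\eta>0$, and $z=\eta x$ we get
\[
U_E=z^2-2\nu z+S,\qquad\nu=\frac Z\eta-\frac{\xi\eta}2,\qquad
S=\zeta+\eta^2\rho .
\]
The negative spectrum of the Morse operator $-\partial_t^2+z^2-2\nu z$
consists of the simple eigenvalues $-\tilde k^2$, where $\tilde k>0$ and
$\nu-\frac12-\tilde k\in\{0,1,2,\ldots\}$.

Let $\Lambda\to\infty$ in the coset, and let $E=-\eta^2$ be the lowest
eigenvalue of $h_\Lambda$. It increases with $\Lambda$, so $\eta$ and
$\sup|S|$ stay bounded. The eigenfunction is positive, so
$-(\Lambda-\frac12)^2$ is the lowest eigenvalue of $-\partial_t^2+U_E$.
Comparison with the Morse operator gives $\nu-\Lambda\to0$. In particular
$Z>0$ and $\eta\sim Z/\nu$.

Fix $\theta\in(0,1)$, and choose $\lambda$ in the coset with
$\lambda/\Lambda\to\theta$. By hypothesis $E\in\spec h_\lambda$, so $-k^2$
is an eigenvalue of $-\partial_t^2+U_E$. It lies within $\sup|S|$ of a Morse
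eigenvalue $-\tilde k^2$. Since $\tilde k-k$ tends to $0$ and lies in
$\nu-\Lambda+\bb Z$, eventually
\begin{equation}\label{shift}
\tilde k-k=\nu-\Lambda .
\end{equation}
Let $e$ be the corresponding normalized Morse eigenfunction in $L^2(dt)$.
The rest of the Morse spectrum is at distance at least $\theta\nu$ from
$-k^2$. Project Eq.~\eqref{line} onto $e^\perp$ and onto $e$. The first
projection shows that the eigenfunction can be written as $e+w^\perp$, with
$w^\perp\perp e$ and $\|w^\perp\|=O(\|Se\|/\nu)$. The second then gives
\begin{equation}\label{pert}
\tilde k^2-k^2=\langle Se,e\rangle+O(\|Se\|^2/\nu).
\end{equation}

Let $M_n=\langle z^{-n}e,e\rangle$, which is finite for $n<2\tilde k$. With
$Y=\tilde k^2+z^2-2\nu z$ we have
$\partial_t^3(e^2)=4Y\partial_t(e^2)+2(\partial_tY)e^2$. Multiplying by
$z^{-n}$ and integrating, we obtain Kramers' relation
\[
n\big(\tilde k^2-\tfrac14n^2\big)M_n=(2n-1)\nu M_{n-1}-(n-1)M_{n-2}.
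\]
Since $M_0=1$, induction shows that $\nu^nM_n\to\Pi_n(\theta^{-2})$, where
$\Pi_n$ is a polynomial of degree exactly $n$.

Put $\rho_{-1}=0$ and $\Pi_{-1}=0$. Suppose that
$(\zeta_n,\rho_{n-1})\ne(0,0)$ for some $n\ge0$, and take the least such
$n$. Then, on all of $(0,\infty)$,
\[
S=\zeta_nx^{-n}+\eta^2\rho_{n-1}x^{1-n}+O(x^{-n-1}+\eta^2x^{-n}).
\]
Since $\langle x^{-j}e,e\rangle=\eta^jM_j$, we have $\|Se\|=O(\nu^{-2n})$.
Eqs.~\eqref{shift} and \eqref{pert} now give
\[
\lim_{\Lambda\to\infty}2\nu^{2n+1}(\nu-\Lambda)
=\frac{Z^n}\theta\Big(\zeta_n\Pi_n(\theta^{-2})+Z\rho_{n-1}\Pi_{n-1}(\theta^{-2})\Big).
\]
The left side does not depend on $\theta$, while the right side is a
nonzero odd polynomial in $1/\theta$. This is a contradiction.

By analyticity, $\zeta=\rho=0$. As $r\to0$, the ratio $f/x$ has a finite
limit, so $\xi=0$. Thus $f=x$ and $dr=f\,dt=dx$. Hence $f=r$ and
$q=U_0/r^2=-2Z/r$.
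\end{proof}

\subsection{Proof of Theorem \ref{main}}
Part 3) is Proposition \ref{twist}. Transporting the action of $G$ by
$\Theta$ gives (b)$\Rightarrow$(a), since $H$ becomes a function of $N$.
Theorem \ref{quoted} gives (a)$\Rightarrow$(c). It remains to deduce (b)
from (c) when $D\ge4$, and from (a) when $D=3$. We use the interlacing
branching rules for the spin groups \cite{DZ73}.

We first show that the charge is admissible. This is automatic for $D=3$.
By Eq.~\eqref{sep}, the lowest bound state energy in the sector $\tau$ is
strictly increasing in $c_2[\tau]$. So the lowest eigenspace of $H$
consists of those $\tau\supset\sigma$ for which $c_2[\tau]$ is least. Let
$\varrho$ be an irreducible $\Spin(D+1)$-submodule of this eigenspace. All
$\Spin(D)$-types of $\varrho$ have the same Casimir eigenvalue, and
$c_2[\tau]$ is strictly increasing in each $|\tau_i|$.
\begin{itemize}
\item If $D=2n$, these types are given by
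$\varrho_1\ge\tau_1\ge\cdots\ge\varrho_n\ge|\tau_n|$. So
$\varrho=(\mu,\ldots,\mu)$ with $\mu\le\frac12$. Then
$\tau=(\mu,\ldots,\mu,\pm\mu)$, and $\sigma={\bf s}^{2\mu}$.
\item If $D=2n+1$, they are given by
$\varrho_1\ge\tau_1\ge\cdots\ge\tau_n\ge|\varrho_{n+1}|$. So all the
$\tau_i$ are equal. The type of least Casimir eigenvalue containing
$\sigma$ is $(\sigma_1,\ldots,\sigma_{n-1},|\sigma_n|)$. Hence
$\sigma={\bf s}^{2\mu}$ with $\mu=\sigma_n$.
\end{itemize}
Thus $2H$ is given by the operators \eqref{radial}.

Next we show that their bound state spectra are nested. Let $D\ge4$, and
let $\varrho$ be an irreducible $\Spin(D+1)$-submodule of any eigenspace in
$\ms H$. It contains a type with $\tau_2=\varrho_2$, and all types in
$\ms R$ have $|\tau_2|=|\mu|$. So $\varrho_2=|\mu|$, and the first entry of
the types in $\varrho$ takes all the values
$|\mu|,|\mu|+1,\ldots,\varrho_1$. Consequently, every bound state
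eigenvalue of $h_{\lambda_{l+1}}$ is an eigenvalue of $h_{\lambda_l}$. For
$D=3$ the same conclusion, for large $l$, follows from (a) and part 2) of
Theorem \ref{quoted}, because each eigenspace is a sum of $K$-types.

In both cases there are bound states for arbitrarily large $l$, hence for
all large $l$. Proposition \ref{closed} or Proposition \ref{open} now gives
(b). \qed

\begin{rmk}\label{sharp}
1) The theorem fails if the metric is allowed to have conical points. For
$0<\beta<2$ let
\[
\frac1{f^2}=\frac{\beta^2}{4\sin^2(r/2)}+\frac{(2-\beta)^2}{4\cos^2(r/2)},
\qquad q=\frac1{4f^2}-\frac1{4\sin^2r}.
\]
Then $Q_\lambda$ is the potential \eqref{PT} with $a=\frac12+\beta k$ and
$b=\frac12+(2-\beta)k$, so its eigenvalues are $(j+\lambda)^2$. The
eigenspaces of $H$ are isomorphic to the $\ms V_\nu$ as $\Spin(D)$-modules,
and (a) holds. But $f\ne\sin r$ unless $\beta=1$.

2) For $D=3$, the inclusion $\Spin(3)\subset\Spin(4)$ has a left inverse
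which is a homomorphism. So every closed central problem satisfies (c), and
part 2) of the theorem does not extend to this dimension.
\end{rmk}

\appendix
\section{Geometric description of the twisting map}
Let $\kappa=1$, and view the configuration space as the unit sphere in
$\bb R\times\bb R^D$, with points $(\cos r,\omega\sin r)$. View
$v\in\ms V_\nu$ as a section over the punctured space
$\bb R^D\setminus\{0\}$, and extend it by
$(x_0,\vec x)\mapsto e^{ix_0}v(\vec x)$. Up to a constant and a phase,
$\Theta v$ is the Mellin transform of this extension along the rays from
the origin. Precisely, with $s=Z/\nu$,
\[
(\Phi\otimes1)v\,(r,\omega)=
\frac{e^{-\pi s/2}\,e^{i\nu(r-\pi/2)}}{\Gamma(\nu-is)}
\int_0^\infty y^{-is}\,e^{iy\cos r}\,v(y\,\omega\sin r)\,\frac{dy}y .
\]
Indeed, $\sin r-i\cos r=e^{i(r-\pi/2)}$. For the radial factor $x^me^{-x}$
the integral is therefore
$\Gamma(m-is)\,e^{-i(m-is)(r-\pi/2)}\sin^mr$, and we recover
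Eq.~\eqref{Phi}. The kernel depends neither on the angular momentum nor on
the magnetic charge.

\end{document}
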